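\documentclass[10pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Fq}{\mathbb F_q}
\DeclareMathOperator{\wt}{wt}
\title{Oriented Graphs of Every Large Degree $\Delta$\\
Can Have Bondage Number $\lfloor 3\Delta/2\rfloor$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bondage number $b(G)$ of a digraph $G$ is the least number of arcs that
must be removed to raise its domination number. In 2006 Carlson and Develin
proved that $b(G)\leq\frac32\Delta(G)$, where $\Delta(G)$ is the maximum total
degree, and conjectured that in fact $b(G)\leq\Delta(G)+1$. We show that an
orientation of the octahedron has $\Delta=4$ and $b=6$, so the conjecture fails
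even for planar oriented graphs. We then determine the correct bound: for every
sufficiently large $\Delta$, the largest bondage number of a digraph of maximum
degree $\Delta$ is exactly $\lfloor3\Delta/2\rfloor$. The extremal digraphs are
assembled from affine planes along a graph of large girth. No step of the proof
requires a computer.
\end{abstract}

\section{Introduction}

Digraphs here are finite and have no loops or parallel arcs. An \emph{oriented
graph} also has no two opposite arcs. The degree of a vertex is
$d(v)=d^-(v)+d^+(v)$, and $\Delta(G)$ is the largest degree. A vertex set $D$
\emph{dominates} $G$ if each vertex not in $D$ has an in-neighbor in $D$, and
$\gamma(G)$ is the size of a smallest dominating set. For a digraph with at
least one arc, the \emph{bondage number} is
\[
 b(G)=\min\{|F|:F\subseteq A(G),\ \gamma(G-F)>\gamma(G)\}.
\]
Fink et al.~\cite{Fink1990} defined this parameter for graphs. Carlson and
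Develin~\cite{Carlson2006} carried it over to digraphs, proved that
$b(G)\leq\frac32\Delta(G)$, and proposed a much stronger bound; see also
Section~10 of Xu's survey~\cite{Xu2013}.

\medskip
\noindent\textbf{Directed bondage conjecture.}
Every digraph $G$ with at least one arc satisfies $b(G)\leq\Delta(G)+1$.
\medskip

Directed cycles of odd length give equality. Huang and Xu studied the bondage
numbers of extended de Bruijn and Kautz digraphs~\cite{Huang2006} and of
vertex-transitive digraphs~\cite{Huang2008}. To our knowledge, no digraph with
$b>\Delta+1$ has been reported.

The undirected version of the inequality has long been known to fail, because
the rook's graph $K_n\square K_n$ has $b=\frac32\Delta$
\cite{Hartnell1994,Teschner1995}. Recently Srivastava~\cite{Srivastava2026}
and Yavari~\cite{Yavari2026} found cubic graphs with bondage number five,
refuting respectively the planar bondage conjecture and Teschner's conjecture
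$b\leq\frac32\Delta$. These results do not decide the directed question, since
replacing each edge by two opposite arcs doubles $\Delta$.

We give two constructions. The first has six vertices and refutes the
conjecture (Theorem~\ref{thm:oct}). The second shows that the bound
$\lfloor3\Delta/2\rfloor$ cannot be lowered even by one for any large $\Delta$,
odd or even (Theorem~\ref{thm:main}).

\section{Targeted construction strategy}

We take two ideas from Srivastava~\cite{Srivastava2026}. The first is to aim
directly at equality in a local upper bound. He used the Hartnell--Rall
inequality~\cite{Hartnell1994}. Its directed counterpart, due to Carlson and
Develin, implies that
\begin{equation}\label{eq:local}
 b(G)\leq d(v)+d^-(u)\qquad\text{for every arc }uv.
\end{equation}
To see this, delete the arcs incident with $v$ and the arcs entering $u$. Any
dominating set of what remains contains $u$ and $v$, and it still dominates $G$
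when $v$ is dropped. The out-degrees of the vertices with $d^+>0$ sum to
$|A(G)|$, so one such vertex $u$ has $d^-(u)\leq d^+(u)$. Hence
\begin{equation}\label{eq:upper}
 b(G)\leq\lfloor3\Delta(G)/2\rfloor .
\end{equation}
We therefore look at regular digraphs whose in-degrees and out-degrees are as
equal as possible.

The second idea, which also appears in~\cite{Yavari2026}, is to treat bondage
as a hitting problem. For a dominating set $D$ and a vertex $x\notin D$, the
\emph{bundle} of $x$ is the set of arcs from $D$ to $x$. Deleting $F$ raises the
domination number exactly when $F$ contains a whole bundle of every minimum
dominating set.

For the octahedron this hitting problem can be solved directly. For large
$\Delta$ we design the digraph so that the problem splits into local pieces.
Every vertex has a twin, which turns domination into set covering, as in the
familiar relation between domination in lexicographic products and total
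domination. Each piece is a covering problem in an affine plane. It has the
same pigeonhole lower bound as the rook's graph, but its optimal covers are
flexible enough to avoid the deleted arcs. Large girth allows the local
solutions to be combined along a forest.

\section{The digraphs and their domination numbers}

Let $O$ have three parts $V_0=\{x,\bar x\}$, $V_1=\{y,\bar y\}$ and
$V_2=\{z,\bar z\}$, with all four arcs from $V_i$ to $V_{i+1}$ for each $i$
modulo three. This is the orientation of the octahedron shown in
Figure~\ref{fig:O}, and $\Delta(O)=4$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth,
 vertex/.style={circle,draw,inner sep=0pt,minimum size=5mm,font=\small}]
\node[vertex] (x) at (90:3) {$x$};
\node[vertex] (y) at (210:3) {$y$};
\node[vertex] (z) at (330:3) {$z$};
\node[vertex] (xx) at (270:0.8) {$\bar x$};
\node[vertex] (yy) at (30:0.8) {$\bar y$};
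\node[vertex] (zz) at (150:0.8) {$\bar z$};
\foreach \s/\t in {x/y,x/yy,xx/y,xx/yy,y/z,y/zz,yy/z,yy/zz,z/x,z/xx,zz/x,zz/xx}
 \draw[->] (\s)--(\t);
\end{tikzpicture}
\caption{The oriented octahedron $O$.}
\label{fig:O}
\end{figure}

For the general construction, let $\Delta$ be sufficiently large and put
\[
 r=\lfloor\Delta/2\rfloor,\qquad \beta=\Delta+r=\lfloor3\Delta/2\rfloor .
\]
By the prime number theorem for arithmetic progressions there is a prime
$q\equiv3\pmod4$ with $3.98q\leq r\leq3.99q-1$. For
$\rho\in\{r,\Delta-r\}$ put $e=4q-2-\rho$. Then
\begin{equation}\label{eq:param}
 \rho\leq3.99q,\qquad 2\leq e\leq0.02q .
\end{equation}
Throughout, $O(1)$ denotes a quantity bounded by an absolute constant.

\paragraph{The plane.}
A \emph{point} is an element of $\Fq^2$. The \emph{columns} are the sets
$I_j=\{j\}\times\Fq$, and \emph{line} always means a nonvertical line. A line
$\ell$ of slope $m$ has a \emph{link} to each point of $\ell\cup I_m$. Its $q$
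links to the points of $\ell$ are called \emph{direct}. Each of the $q^2$ lines
and each of the $q^2$ points belongs to $2q-1$ links.

For each value of $\rho$, fix a set $E$ of $e$ nonzero elements of $\Fq$ of the
form $-t^2/2$. If $\ell$ has slope $m$ and passes through $(m,c)$, call its
links to the points $(m,c+\eta)$, $\eta\in E$, \emph{thin}. Every line and every
point belongs to exactly $e$ thin links, and no direct link is thin. Give thin
links weight one and all other links weight two. The links at any one line, or
at any one point, then have total weight $\rho$.

\paragraph{The digraph.}
Take a bipartite $2q^2$-regular graph of girth greater than $6r$, for instance
the bipartite double cover of a graph given by the theorem of Erd\H{o}s and
Sachs~\cite{Erdos1963}. Let $H$ be an orientation of it in which all in-degrees
and out-degrees are $q^2$. We call the vertices of $H$ \emph{nodes}. Assign the
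parameter $\rho=r$ to the nodes on one side and $\rho=\Delta-r$ to those on the
other. At each node, label the entering arcs bijectively by the lines and the
leaving arcs bijectively by the points.

The digraph $G$ has a \emph{pair} of vertices $\{v,\bar v\}$, called twins, for
each arc of $H$. We identify the arc with its pair, and call it an \emph{output}
of its tail and an \emph{input} of its head. For each node $C$ and each link
$(\ell,p)$, add arcs from the input of $C$ labeled $\ell$ to the output of $C$
labeled $p$: two disjoint arcs if the link is thin, and all four arcs otherwise.
These are the arcs of $G$ \emph{at} $C$.

At a node with parameter $\rho$, every input vertex has out-degree $\rho$ and
every output vertex has in-degree $\rho$. Thus $G$ is an oriented graph in which
every vertex has degree $\Delta$.

\begin{lemma}\label{lem:tangent}
Every input vertex of a node lies in a set of $q$ input vertices that contains
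an in-neighbor of every output vertex of that node.
\end{lemma}

\begin{proof}
For $c\in\Fq$ consider the $q$ lines
\[
 \ell_m=\{(j,\ mj-m^2/2+c):j\in\Fq\},\qquad m\in\Fq .
\]
Choose $c$ so that the label of the given vertex is among them. Take one vertex
from each of the corresponding pairs, including the given vertex. The line
$\ell_m$ meets $I_j$ at height $j^2/2+c-(m-j)^2/2$. Every point of $I_j$ has a
link to $\ell_j$, and if that link is thin, the point lies on some $\ell_m$. So
every point has a link that is not thin to one of these lines, and both vertices
of its pair have a chosen in-neighbor.
\end{proof}

\begin{lemma}\label{lem:gamma}
$\gamma(O)=3$ and $\gamma(G)=q\,|V(H)|$.
\end{lemma}

\begin{proof}
In $O$ each closed out-neighborhood has three vertices and any two of them
intersect, so two vertices cannot dominate. The set $\{x,y,z\}$ dominates.

Lemma~\ref{lem:tangent}, applied at every node, gives $\gamma(G)\leq q|V(H)|$.
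For the reverse inequality, note that fewer than $q$ lines cannot have links to
all points: they omit some slope $j$, and each of them then has only one link
into $I_j$.

Let $D$ dominate $G$. For a node $C$, let $a_C$ count the inputs that meet $D$,
and let $u_C$ count the outputs contained in $D$. An output with no link to any
of these $a_C$ inputs is contained in $D$. Adding one line for each such output
yields at most $a_C+u_C$ lines with links to all points. Hence $a_C+u_C\geq q$.
Since each pair is an input once and an output once,
$|D|=\sum_C(a_C+u_C)\geq q|V(H)|$.
\end{proof}

\section{Covering the plane after deletions}

Fix $\rho$ and a set $L$ of links of total weight $\wt(L)\leq3\rho/2$. The links
in $L$ are \emph{dead} and the others are \emph{live}. A line \emph{covers} a
point if a live link joins them. A line is \emph{dirty} if it has a dead link,
\emph{clean} otherwise, and \emph{heavy} if it has more than $10^4$ dead links.
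Since $|L|<6q$, at most $6q$ lines are dirty and at most $0.0006q$ are heavy.

The aim of this section is Lemma~\ref{lem:cover}. We begin with the one
configuration that calls for an algebraic argument.

\begin{lemma}\label{lem:parallel}
If $L=\varnothing$, then any three parallel lines belong to a set of $q$ lines
that covers every point.
\end{lemma}

\begin{proof}
We first show that every three-element subset of $\Fq$ is the set of fixed
points of an involution $\varphi$ whose $q-3$ nonzero differences
$\varphi(\alpha)-\alpha$ are distinct. This property is invariant under affine
maps of $\Fq$. Write $q=2n+1$. Every triple is affinely equivalent to some
$\{0,k,k+1\}$, and by negating it we may assume $1\leq k\leq n$. Put
$u=\lceil k/2\rceil$ and $v=n-\lfloor k/2\rfloor$, so that $1\leq u\leq v\leq n$.
Let $\varphi$ interchange
\[
 -i\ \text{ and }\ i\quad(i\in[1,n]\setminus[u,v]),\qquad\qquad
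 -i\ \text{ and }\ i+1\quad(u\leq i<v).
\]
The first kind of transposition gives the differences $\pm2i$ with
$i\notin[u,v]$. The second gives $\pm(2i+1)=\mp2(n-i)$, where $n-i\in[u,v]$.
These are all distinct. The fixed points are $0,u,-v$, and
$\{0,2u,-2v\}=\{0,k,k+1\}$, as required.

Now let the given lines have slope $m$, and let $\varphi$ fix their three
intercepts. Exactly two nonzero values $\pm t$ do not occur as differences.
Since $q\equiv3\pmod4$, there is an $h\neq0$ with $2h^2\in\{t,-t\}$. For each
$\alpha\in\Fq$ take the line through
\[
 \bigl(m-h,\ m(m-h)+\alpha\bigr)\quad\text{and}\quad
 \bigl(m+h,\ m(m+h)+\varphi(\alpha)\bigr).
\]
These $q$ lines include the three given ones and cover $I_{m-h}\cup I_{m+h}$.
Their slopes $m+(\varphi(\alpha)-\alpha)/(2h)$ take every value other than
$m\pm h$, so they cover all the other columns as well.
\end{proof}

In all other cases we cover one column by direct links and every other column
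mainly by a line of the matching slope. Given a point $y\in I_j$, call a set of
lines \emph{admissible} if their slopes are distinct and different from $j$,
they meet $I_j$ in distinct points different from $y$, and each of them covers
its point in $I_j$. Call a line \emph{usable} if it is not heavy and covers its
point in $I_j$.

We need the following theorem of Aharoni, Charbit, and
Howard~\cite{Aharoni2015}: given $n$ matchings in a bipartite graph, not
necessarily disjoint and each with at least $7n/4$ edges, one can choose $n$
pairwise disjoint edges, one from each matching.

\begin{lemma}\label{lem:complete}
Let $y\in I_j$, let $Z$ be a set of points outside $I_j$, and let $R_0$ be an
admissible set of at most two lines with at most $0.51q$ dead links in total.
Suppose that there are at least $q/2000$ usable lines of each slope, and that
each point outside $Z\cup\{y\}$ lies on at least $q/2000$ usable lines that
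cover it. Then $R_0$ extends to a set of $q-1$ lines that covers every point
outside $Z\cup\{y\}$.
\end{lemma}

\begin{proof}
Call a slope \emph{busy} if at least $q/100$ dirty lines have that slope, and
call a point busy if at least $q/100$ dirty lines pass through it. At most $600$
slopes are busy. At most $600$ points are busy, since $601$ of them would lie on
at least $6.01q-\binom{601}{2}>6q$ dirty lines. We enlarge $R_0$ in three steps,
keeping it admissible.

First, for each busy point outside $Z\cup\{y\}$ that is not yet covered, add a
usable line that passes through it and covers it. Then, for each busy slope
other than $j$ that is not yet used, add a usable line of that slope. There are
$O(1)$ choices to make, and admissibility excludes only $O(1)$ candidates each
time. Indeed, the lines through a point outside $I_j$ have distinct slopes and
distinct points in $I_j$; the lines through an uncovered point of $I_j$ have
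distinct slopes; and parallel lines have distinct points in $I_j$.

Second, let $W$ be the set of uncovered points outside $Z$ that lie in a column
$I_m$ whose slope $m$ is now used. Each has a dead link to a chosen line, so
$|W|\leq0.51q+O(1)\leq0.52q$. No point of $W$ is busy. Regard each line as an
edge joining its slope to its point in $I_j$. For $p\in W$, the clean lines
through $p$ that could individually be added to the present admissible set form
a matching of size at least $0.99q-O(1)>7|W|/4$. By the theorem just quoted, we
can add $|W|$ clean lines, one through each point of $W$, and remain admissible.

Third, the unused slopes other than $j$ and the unused points of
$I_j\setminus\{y\}$ are equal in number, and there are at least $0.47q$ of each.
None of them is busy. In the bipartite graph of clean lines between them, each
vertex therefore misses fewer than $q/100$ vertices on the other side. Hall's
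theorem gives a perfect matching, and we add its lines.

We now have $q-1$ lines, which cover $I_j\setminus\{y\}$ and include one line of
each slope $m\neq j$. If that line was added in the second or third step, it is
clean and covers $I_m$. Otherwise $I_m\setminus Z$ was covered by the end of the
second step.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $S$ be a set of at most three lines. Suppose that
$\wt(L)\leq(3-|S|)\rho/2$, with strict inequality if $|S|=1$. Then some set
$R\supseteq S$ of lines leaves at most $q-|R|$ points uncovered.
\end{lemma}

\begin{proof}
If $|S|=3$, then $L=\varnothing$, and by Lemma~\ref{lem:parallel} we may assume
that the three lines are not all parallel.

\smallskip
\noindent\emph{Case 1: the dead direct links are concentrated.}
By this we mean that either $S=\varnothing$ and all but at most $0.998q$ of them
belong to one point $y$, or $S=\{\ell\}$ and all but at most $0.998q$ of them
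belong to $\ell$. In the second situation let $y$ be any point covered by
$\ell$; one exists because $\wt(L)<\rho$.

Consider the $q$ lines of a given slope, or the $q$ lines through a given point
other than $y$. At most $0.998q+1$ of them have a dead direct link, and at most
$0.0006q$ are heavy. So Lemma~\ref{lem:complete} applies with
$R_0=Z=\varnothing$. It gives $q-1$ lines that cover all points other than $y$.
If $S=\{\ell\}$, add $\ell$.

\smallskip
\noindent\emph{Case 2: all other situations.}
Call a point \emph{poor} if it lies on fewer than $0.001q$ lines that cover it
and are not heavy. A poor point has more than $0.9984q$ dead direct links, and
by~\eqref{eq:param} these weigh more than $\rho/2$. The set $Z$ of poor points
therefore has at most two elements if $S=\varnothing$, at most one if $|S|=1$,
and none if $|S|\geq2$.

We claim that there are a set $X\supseteq S$ of at most three lines and a line
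$\ell\in X$ such that
\begin{itemize}
\item[(a)] $X$ covers $Z$ and has at most $0.998q$ dead direct links;
\item[(b)] the lines of $X\setminus\{\ell\}$ have distinct slopes and at most
$0.51q$ dead links in total.
\end{itemize}

Suppose $S=\varnothing$, and let $p$ be any point. As Case~1 does not apply, the
dead links away from $p$ weigh more than $1.996q\geq\rho/2+0.001q$. The live
links at $p$ thus weigh more than $0.001q$. At least $0.0005q$ lines cover $p$,
and one of them has $O(1)$ dead links. Let $X$ consist of one such line for each
poor point, or of a single clean line if $Z=\varnothing$. Any $\ell\in X$ will
do.

Suppose $S=\{\ell\}$. As Case~1 does not apply, the dead links away from $\ell$
weigh more than $\rho/2$, so $\ell$ has fewer than $\rho/4\leq0.9975q$ dead
direct links. If $Z=\varnothing$, take $X=S$. If $Z=\{p\}$, let $n$ be the
number of lines covering $p$. The dead links at $p$ weigh at least $\rho-2n$.
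Since $\wt(L)<\rho$, we have $n\geq1$, and there are fewer than $2n$ dead links
away from $p$. So some line $\ell'$ covering $p$ has at most one dead link. Take
$X=\{\ell\}\cup\{\ell'\}$.

Suppose $|S|=2$, and take $X=S$. There are at most $\rho/4$ dead direct links
altogether. The dead links of one of the two lines weigh at most $\rho/4$, so
they number at most $(\rho/4+e)/2\leq0.51q$. Let $\ell$ be the other line.

Suppose $|S|=3$. Take $X=S$, and choose $\ell$ so that the other two lines are
not parallel. This proves the claim.

By (a), in at least $0.002q$ columns every line of $X$ has a live direct link.
Discard the $O(1)$ columns that contain a poor point or a crossing of two lines
of $X$, or whose index is the slope of a line of $X$. At least $0.001q$ columns
remain, so one of them, $I_j$, meets only $O(1)$ dead links. Let $y$ be the
point of $\ell$ in $I_j$. Then $R_0=X\setminus\{\ell\}$ is admissible, and all
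but $O(1)$ of the lines that are not heavy are usable. By (b) and the definition
of $Z$, Lemma~\ref{lem:complete} applies. Adding $\ell$ to the resulting $q-1$
lines gives at most $q$ lines that contain $X$ and cover every point.
\end{proof}

\section{The bondage numbers}

\begin{theorem}\label{thm:oct}
The oriented octahedron has $b(O)=6=\Delta(O)+2$. In particular, the directed
bondage conjecture fails for planar oriented graphs.
\end{theorem}

\begin{proof}
By~\eqref{eq:upper}, $b(O)\leq6$. For $v\in V_i$, the set
$D_v=\{v\}\cup V_{i-1}$ is a minimum dominating set. It has three bundles: each
of the two arcs leaving $v$ is one, and the two arcs entering the other vertex
of $V_i$ form the third.

Suppose that a set $F$ of at most five arcs destroys every dominating triple.
Some vertex, by symmetry $x$, has no leaving arc in $F$. Since $D_x$ is
destroyed, $F$ contains both arcs entering $\bar x$. Each vertex of $V_1$ keeps
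its arc from $x$, so to destroy $D_y$ and $D_{\bar y}$, the set $F$ must contain
an arc leaving $y$ and an arc leaving $\bar y$. None of these four arcs leaves
$\bar x$ or enters $x$. To destroy $D_{\bar x}$, the fifth arc must therefore
leave $\bar x$.

Rename the vertices within $V_1$ and $V_2$ so that this fifth arc is
$\bar x\bar y$ and the deleted arc leaving $\bar y$ is $\bar y\bar z$. The arcs
$\bar xy$, $\bar yz$ and $\bar zx$ all survive. Hence
$\{\bar x,\bar y,\bar z\}$ dominates $O-F$, a contradiction.
\end{proof}

We turn to $G$. Fix a set $F$ of arcs, and let $F_C$ be its part at the node
$C$. A vertex set \emph{reaches} $v$ if it contains an in-neighbor of $v$ in
$G-F$. A \emph{plan} at $C$ consists of a set $R_C$ of input vertices and a set
$U_C$ of output pairs such that
\[
 |R_C|+|U_C|\leq q
\]
and $R_C$ reaches at least one vertex of every output pair outside $U_C$. If the
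pair $P$ is an arc of $H$ from $C$ to $C'$, then plans at $C$ and $C'$
\emph{agree on} $P$ when one of the following holds:
\begin{itemize}
\item $P\in U_C$ and $R_{C'}$ meets $P$;
\item $P\notin U_C$, and each vertex of $P$ lies in $R_{C'}$ or is reached by
$R_C$.
\end{itemize}

To obtain agreement we place \emph{requests} on a node $C$, at most one for each
of its pairs $P$. There are four kinds. In the table, $v$ is a specified vertex
of $P$ and $\rho$ is the parameter of $C$.
\begin{center}
\begin{tabular}{cllcc}
\toprule
kind & $P$ is an & requirement & level & price\\
\midrule
I1 & input & $R_C$ meets $P$ & 1 & $\Delta-\rho$\\
I2 & input & $v\in R_C$ & 2 & $\beta-\rho$\\
O1 & output & $P\in U_C$, or $R_C$ reaches $v$ & 1 & $\Delta-\rho$\\
O2 & output & $P\notin U_C$, and $R_C$ reaches both vertices of $P$ & 2 &
$\beta-\rho$\\
\bottomrule
\end{tabular}
\end{center}
The \emph{load} of $C$ is $|F_C|$ plus the prices of its requests.

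\begin{lemma}\label{lem:node}
A node of load less than $\beta$ has a plan that satisfies all its requests.
\end{lemma}

\begin{proof}
We first restate Lemma~\ref{lem:cover} in terms of arcs. Let $S$ be a set of
inputs of the node $C$, and let $F'\supseteq F_C$ be a set of arcs at $C$ with
\begin{equation}\label{eq:budget}
 |F'|\leq(3-|S|)\rho,\qquad\text{strictly if }|S|=1 .
\end{equation}
In each input pair choose a \emph{representative} that is incident with no more
arcs of $F'$ than its twin; ties may be broken as we please. Declare a link
$(\ell,p)$ dead if all arcs from the representative of $\ell$ to the pair $p$
lie in $F'$. The number of those arcs is the weight of the link, so the dead
links weigh at most $|F'|/2$. Apply Lemma~\ref{lem:cover}. Let $R_C$ consist of
the representatives of the lines obtained, and let $U_C$ consist of the
uncovered points. This plan contains the representatives of $S$, and it is a
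plan even after all of $F'$ is deleted.

Let $\lambda$ be the sum of the levels of the requests. A request of level $k$
has price at least $kr$, and $\beta-1\leq3r$. Hence
\begin{equation}\label{eq:levels}
 |F_C|\leq(3-\lambda)r .
\end{equation}
If $F_C=\varnothing$ and there is at most one input request, then
Lemma~\ref{lem:tangent} gives a suitable plan with $U_C=\varnothing$. Assume
that this is not the case. By~\eqref{eq:levels}, either $\lambda\leq2$, or
$\lambda=3$ and there are at least two input requests.

Suppose there is a request O2, on $P=\{v,\bar v\}$. It is then the only request,
and $|F_C|<\rho$. Call an input vertex \emph{intact} if no arc of $F_C$ leaves
it. Each of $v,\bar v$ has $\rho$ in-neighbors, and hence an intact one.
Together they have $\rho+e$ in-neighbors, of which at least $e+1\geq3$ are
intact. We can therefore choose intact in-neighbors of $v$ and of $\bar v$ that
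either coincide or lie in different pairs. Make them representatives, let $S$
consist of their pairs, and take $F'=F_C$. Then~\eqref{eq:budget} holds, and the
resulting plan satisfies the request.

Suppose there is no request O2. Let $S$ be the set of inputs that carry
requests. Form $F'$ from $F_C$ by adding the $\rho$ arcs leaving $\bar v$ for
each request I2, and the $\rho$ arcs entering $\bar v$ for each request O1.
By~\eqref{eq:levels},
\[
 |F'|\leq(3-\lambda)\rho+(\lambda-|S|)\rho=(3-|S|)\rho .
\]
If $|S|=1$, then $\lambda\leq2$, and the inequality is strict in each of the
three possible cases:
\begin{itemize}
\item for I1 alone, $|F'|<\beta-(\Delta-\rho)=r+\rho\leq2\rho$;
\item for I2 alone, $|F_C|<\rho$, so $|F'|<2\rho$;
\item for I1 with O1, $|F_C|<\beta-2(\Delta-\rho)\leq\rho$, so $|F'|<2\rho$.
\end{itemize}
Thus~\eqref{eq:budget} holds. For a request I2 we may choose $v$ as the
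representative, so the resulting plan satisfies every input request. For a
request O1 with $P\notin U_C$, some arc outside $F'$ goes from $R_C$ to $P$, and
it must enter $v$.
\end{proof}

\begin{lemma}\label{lem:forest}
Let $T$ be a subdigraph of $H$ whose underlying graph is a forest. Suppose that
no request at its nodes concerns an arc of $T$, and that the total load of its
nodes is less than $\beta$. Then its nodes have plans that satisfy all their
requests and agree on every arc of $T$.
\end{lemma}

\begin{proof}
We use induction on the number of arcs of $T$. If there are none, apply
Lemma~\ref{lem:node} at each node. Otherwise let $P$ be an arc of $T$ from $C^-$
to $C^+$. The parameters $\rho^-,\rho^+$ of these nodes sum to $\Delta$. Let
$T^-$ be the component of $T-P$ containing $C^-$, and let $T^+$ be the rest.
Write $w^-,w^+$ for their total loads, so $w^-+w^+<\beta$. We apply the
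induction hypothesis to both parts, with extra requests on $P$.

Suppose $w^+<\rho^+$. Solve $T^-$ first. There is a vertex $v\in P$ such that
$P\in U_{C^-}$ or $R_{C^-}$ reaches $\bar v$. Solve $T^+$ with the extra request
I2 for $v$. Its load is $w^++\beta-\rho^+<\beta$.

Suppose $w^-<\rho^-$. Solve $T^+$ as it stands, and solve $T^-$ with the extra
request O2. Its load is $w^-+\beta-\rho^-<\beta$.

Finally, suppose $w^+\geq\rho^+$ and $w^-\geq\rho^-$. Solve $T^+$ with the extra
request I1, whose price is $\rho^-\leq w^-$. This gives a vertex
$v\in P\cap R_{C^+}$. Then solve $T^-$ with the extra request O1 for $\bar v$,
whose price is $\rho^+\leq w^+$.

In each case the plans at $C^-$ and $C^+$ agree on $P$.
\end{proof}

\begin{theorem}\label{thm:main}
For every sufficiently large integer $\Delta$ there is an oriented graph $G$ in
which every vertex has degree $\Delta$ and $b(G)=\lfloor3\Delta/2\rfloor$. For
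these $\Delta$, the largest bondage number of a digraph of maximum degree
$\Delta$ is therefore exactly $\lfloor3\Delta/2\rfloor$.
\end{theorem}

\begin{proof}
By~\eqref{eq:upper} and Lemma~\ref{lem:gamma}, it suffices to show that $G-F$
has a dominating set of size at most $q|V(H)|$ whenever $|F|<\beta$.

Let $N$ initially consist of the nodes $C$ with $F_C\neq\varnothing$, of which
there are at most $3r$. While some node outside $N$ has two in-neighbors in $N$,
add it to $N$. Any set of at most $6r$ nodes induces a forest, by the choice of
girth. So each addition lowers the number of components of $H[N]$, and the
process stops after fewer than $3r$ additions. At the end $H[N]$ is a forest,
and each node outside $N$ has at most one input coming from $N$.

Lemma~\ref{lem:forest}, with no requests, gives plans on $N$ that agree on all
arcs of $H[N]$. Now let $C$ be a node outside $N$, so that $F_C=\varnothing$.
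Put $U_C=\varnothing$ and take $R_C$ from Lemma~\ref{lem:tangent}; it reaches
every output vertex of $C$. If $C$ has an input $P$ coming from a node
$C'\in N$, choose $v\in P$ such that $P\in U_{C'}$ or $R_{C'}$ reaches $\bar v$,
and take $R_C$ to contain $v$. The plans now agree on every arc of $H$.

Let $D$ be the union of all the sets $R_C$ and all the pairs in the sets $U_C$.
By agreement, $D$ dominates $G-F$. Also by agreement, each pair in a set $U_C$
has at most one vertex outside $\bigcup_CR_C$. Therefore
\[
 |D|\leq\sum_C\bigl(|R_C|+|U_C|\bigr)\leq q\,|V(H)|=\gamma(G). \qedhere
\]
\end{proof}

\section{Verification and scope}

The proof of Theorem~\ref{thm:oct} uses no outside result. The proof of
Theorem~\ref{thm:main} uses four: Hall's theorem, the prime number theorem for
arithmetic progressions, the existence of regular graphs of any given degree and
arbitrarily large girth~\cite{Erdos1963}, and the rainbow matching theorem
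of~\cite{Aharoni2015}. The constants were chosen for convenience, and the
resulting threshold for $\Delta$ is very large. Below it, a single arc, a
directed triangle, and $O$ attain~\eqref{eq:upper} for $\Delta=1,2,4$
respectively. The other small degrees are not determined here.

\section*{Computational and writing assistance}

The arguments and the text were produced by an AI language model. No program was
run, and no claim rests on a computer search.

\end{document}
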